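\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\square$\par\medskip}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mdet}{Mdet}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\cI}{{\mathcal I}}
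\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\sloppy

\begin{center}
{\Large Angular integrals of symmetric spaces\\[4pt] as triangular integrals}

\vspace{20pt}
{\bf Abstract}
\end{center}

\noindent
Eynard and Prats Ferrer wrote all correlation functions of the Itzykson--Zuber measure as Gaussian integrals over triangular matrices, and their formula was later proved for every compact Lie algebra. We extend it to the isotropy representation of every Riemannian symmetric space. The triangular integral acquires an explicit determinant as a weight, and one angle remains for each positive root of odd multiplicity. For quaternion self-dual matrices no angle remains. For complex rectangular matrices we evaluate all correlation functions in closed form. For real symmetric matrices, where the reduction removes no angle, we give a finite formula for all correlation functions in terms of the Dunkl kernel.

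\section{Introduction}

The angular part of a two-matrix integral has the form
\begin{equation}\label{defI}
\cI_F(X,Y)=\int_K dk\;F(X,kY)\,e^{-\la X,kY\ra},
\end{equation}
where the compact group $K$ acts on a Euclidean space $\fp$, and $F$ is a $K$-invariant polynomial on $\fp\times\fp$. In each symmetry class of random matrix theory, $\fp$ is the tangent space of a symmetric space.

The case where $\fp$ is the Lie algebra of $K$ is well understood. The integral $\cI_1$ was computed in \cite{HC,IZ}, and its correlators were first studied in \cite{Mo,Sh}. For $U(n)$, Eynard and Prats Ferrer \cite{EP} turned every $\cI_F$ into a Gaussian integral over triangular matrices, which they evaluated as a product of finite matrices. This was extended to the classical Lie algebras in \cite{PEDZ}. Bertola and Prats Ferrer \cite{BP} proved the triangular formula for all compact semisimple Lie algebras. Recently Drachov and Morozov \cite{DM} expressed the $U(n)$ correlators through the Dunkl kernel, explicitly up to four points and by a procedure at higher order.

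For other symmetric spaces, most results concern $F=1$. This integral is elementary when all root multiplicities are even \cite{CV,BO}, in particular for quaternion self-dual matrices \cite{GK,BH,BE}. It is a determinant of Bessel functions for complex rectangular matrices \cite{BK,GW,JSV}. For the moments in Dyson's three classes, Berg\`ere and Eynard \cite{BE} gave a non-Gaussian matrix integral. For real symmetric matrices, Morikawa \cite{Mk} proposed an analogue of the basic identity of \cite{DM} on numerical evidence at size 3. To our knowledge, no triangular formula for general $F$ was known outside the Lie algebra case.

\bigskip
Our results are the following.

$\bullet$ Theorem \ref{main} holds for every symmetric space and every invariant polynomial $F$:
\[
\cI_F(X,Y)\propto\sum_{\sigma,\tau\in W}\int_L dl\,
\frac{e^{-\la\sigma X,l\tau Y\ra}}{D(\sigma X)^2D(\tau Y)^2}
\int_{\fp_+}dT\,e^{-|T|^2}(FJ)(\sigma X+T,\,l\tau Y+T^\dagger).
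\]
Here $\fp_+$ plays the role of the triangular matrices, $D$ is a product of roots, $J$ is an explicit determinant, and $L$ is a subgroup of $K$. The constant is explicit. The theorems of \cite{EP,BP} are the case where all multiplicities equal 2.

$\bullet$ Corollary \ref{cor} shows that $L$ can be chosen so that only one angle per positive root of odd multiplicity remains. For seven of Cartan's ten classical families (three were covered before) and for four further exceptional spaces, every $\cI_F$ becomes a finite sum of exponentials or of products of Bessel functions.

$\bullet$ Theorem \ref{rect} evaluates all correlation functions of the Berezin--Karpelevich measure on $U(n)\times U(n+\nu)$.

$\bullet$ Theorem \ref{orth} treats an eighth family, the real symmetric matrices. It writes every $O(n)$ correlation function as a combination of Dunkl kernels with explicit rational coefficients. The identity proposed in \cite{Mk} is proved on the way.

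\medskip
The plan of the proof of Theorem \ref{main}, a comparison of a real and a complex Gaussian model, is that of \cite{EP,BP}. Those papers use the fact that a generic element has finitely many triangular forms, up to phases. In a general symmetric space the triangular forms come in continuous families, so there is no Jacobian to compute. We integrate over these families with a K\"ahler form, whose volume on them is a topological constant. This produces the weight $J$.

\bigskip
\noindent\underline{Outline:}

$\bullet$ Section 2 fixes notation and proves the triangular integration formula.

$\bullet$ Section 3 compares the Gaussian models.

$\bullet$ Section 4 proves the main theorem and gives examples.

$\bullet$ Section 5 computes the triangular integrals for rectangular matrices.

$\bullet$ Section 6 treats real symmetric matrices.

\section{Definitions}

\subsection{Ensembles}

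Let $\fg=\fk\oplus\fp$ be a Cartan decomposition of a real reductive Lie algebra. Let $K$ be a compact connected group with Lie algebra $\fk$, acting by the adjoint action $A\mapsto kA$. Let $\la\,,\ra$ be an invariant form, positive on $\fp$ and negative on $\fk$, with $\fk\perp\fp$. We extend it bilinearly to $\fg_\C$.

Let $\dagger$ be the antilinear map equal to $+1$ on $\fp$ and to $-1$ on $\fk$. Then $|Z|^2=\la Z,Z^\dagger\ra$ is a Hermitian norm, and the adjoint of $\ad Z$ is $\ad Z^\dagger$. Lebesgue measures and the Riemannian volumes $\vol$ refer to this norm. Haar measures such as $dk$ have mass 1.

Let $\fa\subset\fp$ be maximal abelian, with centralizer $M$ in $K$ and Weyl group $W=N_K(\fa)/M$. Let $\fm$ be the Lie algebra of $M$, and $m_\alpha$ the multiplicity of the restricted root $\alpha$. We use two standard facts \cite{He1,He2}.

$\bullet$ There are $M$-stable orthogonal decompositions $\fk=\fm\oplus\bigoplus_{\alpha>0}\fk_\alpha$ and $\fp=\fa\oplus\bigoplus_{\alpha>0}\fp_\alpha$, with $\dim\fk_\alpha=\dim\fp_\alpha=m_\alpha$. For $X,Y\in\fa$, the map $\ad X$ exchanges $\fk_\alpha$ and $\fp_\alpha$, and $\ad X\ad Y=\alpha(X)\alpha(Y)$ on both.

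$\bullet$ Each $K$-orbit in $\fp$ meets $\fa$ in one $W$-orbit. Restriction is a bijection from $K$-invariant polynomials on $\fp$ to $W$-invariant polynomials on $\fa$.

An \emph{invariant polynomial} will mean a polynomial $F$ on $\fp_\C\times\fp_\C$ with $F(kA,kB)=F(A,B)$ for all $k\in K$.

\subsection{Triangular elements}

Fix any $h\in i\fm$. The operator $\ad h$ is Hermitian. Splitting by the sign of its eigenvalues gives
\[
\fk_\C=\fk_-\oplus\fl_\C\oplus\fk_+,\qquad \fp_\C=\fp_-\oplus\fq_\C\oplus\fp_+,
\]
and likewise subspaces $\fm_\pm\subset\fm_\C$. We write $Z_\pm$ for the components of $Z$. The map $\dagger$ exchanges the $+$ and $-$ parts.

The real algebra $\fl\oplus\fq$ is the centralizer of $ih$ in $\fg$. It is reductive and $\fa\subset\fq$. The centralizer $L$ of $h$ in $K$ is connected. So the previous subsection applies to $(L,\fq)$, whose data we mark with an index 0.

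The space $(\fp_\alpha)_\C\cap\fp_+$ has dimension $n_\alpha=(m_\alpha-m^0_\alpha)/2$. We put $N=\dim_\C\fp_+=\sum_{\alpha>0}n_\alpha$, so that $\dim\fp-\dim\fq=2N$.

\subsection{Vandermonde products}

For $X\in\fa$ put
\[
\delta(X)=\prod_{\alpha>0}\alpha(X)^{m_\alpha},\qquad
D(X)=\prod_{\alpha>0}\alpha(X)^{n_\alpha},\qquad
\mu=\int_\fa\frac{|\delta(X)|\,e^{-|X|^2/2}}{(2\pi)^{\dim\fa/2}}\,dX.
\]
Thus $\delta=\delta_0D^2$. We call $X$ regular if $\delta(X)\neq0$. The numbers $\mu$ and $\mu_0$ are Macdonald--Mehta integrals \cite{Me}.

\subsection{The weight}

\begin{definition}
For $A\in\fq_\C\oplus\fp_+$ and $B\in\fq_\C\oplus\fp_-$, let
\begin{equation}\label{defJ}
J(A,B)=\det\nolimits_{\fp_+}\Big(v\mapsto(\ad h)\,\big[B,(\ad h)^{-1}[A,v]\big]_+\Big).
\end{equation}
For an invariant polynomial $F$ and $A,B\in\fq_\C$, let
\begin{equation}\label{defFt}
\widetilde F(A,B)=\int_{\fp_+}\frac{dT}{\pi^N}\,e^{-|T|^2}\,(FJ)(A+T,B+T^\dagger).
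\end{equation}
\end{definition}

Formula (\ref{defJ}) makes sense because $[A,v]\in\fk_+$. Both $J$ and $\widetilde F$ are $L$-invariant polynomials. Since $h$ commutes with $\fa$,
\begin{equation}\label{Jdiag}
J(X,Y)=D(X)D(Y)\qquad(X,Y\in\fa).
\end{equation}
For regular $X$, the map $\ad X$ identifies $\fp_+$ with the orthogonal complement of $\fm_+$ in $\fk_+$. Hence
\begin{equation}\label{graded}
\fk_+\simeq\fm_+\oplus\fp_+\quad\text{as modules over }\ad h.
\end{equation}

\begin{lemma}\label{constJ}
If $\fm_+=0$, then $J(A+T,B+T^\dagger)=J(A,B)$ for $A,B\in\fq_\C$ and $T\in\fp_+$.
\end{lemma}
\begin{proof}
The map in (\ref{defJ}) factors as $\fp_+\to\fk_+\to\fp_+$. By (\ref{graded}), each factor is block triangular for the eigenspaces of $\ad h$, with square diagonal blocks. These blocks do not involve $T$.
\end{proof}

\subsection{Decompositions}

\subsubsection{Diagonalization}

The map $(kM,X)\mapsto kX$ has degree $|W|$ and Jacobian $|\delta(X)|$. Therefore
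\begin{equation}\label{weyl}
\int_\fp f\,dA=c\int_\fa dX\,|\delta(X)|\int_Kdk\,f(kX),\qquad
c=\frac{\vol K}{|W|\vol M}=\frac{(2\pi)^{(\dim\fp-\dim\fa)/2}}{\mu}.
\end{equation}
The second value of $c$ follows by taking $f=e^{-|A|^2/2}$. In particular
\begin{equation}\label{ratio}
c/c_0=(2\pi)^N\mu_0/\mu .
\end{equation}

\subsubsection{Triangularization}

Triangular forms of the following kind are known in special cases, for instance for self-dual matrices \cite{VL} and for pairs of rectangular matrices \cite{Os}. We need the measure in general.

\begin{theorem}\label{schur}
For every $K$-invariant integrable function $f$ on $\fp_\C$,
\[
\int_{\fp_\C}f(Z)\,dZ=\pi^N\frac{\mu_0}{\mu}\int_{\fq_\C}dA\int_{\fp_+}dT\;f(A+T)\,J(A+T,A^\dagger+T^\dagger).
\]
\end{theorem}

\begin{proof}
The space $K/L$ is the projective variety $K_\C/P$, where $P$ has Lie algebra $\fl_\C\oplus\fk_+$. Its tangent space at the base point is $\fk_-$, with $u\in\fk_-$ corresponding to $u-u^\dagger\in\fk$. The Hermitian form $\|u\|^2=\la\,|\ad h|\,u,u^\dagger\ra$ defines an invariant metric. Its 2-form $\omega$ is a multiple of the Kirillov form of the orbit of $ih$, so it is closed \cite[Ch.~8]{Be}.

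The space $\fb=\fq_\C\oplus\fp_+$ is stable under $P$. As in the Grothendieck--Springer construction, consider the algebraic vector bundle
\[
\mathcal B=\{(kL,Z):\ k^{-1}Z\in\fb\}\subset K/L\times\fp_\C
\]
and the proper map $\phi:\mathcal B\to\fp_\C$, $(kL,Z)\mapsto Z$. By (\ref{graded}), $\dim_\C\mathcal B=\dim_\C\fp_\C+d$, where $d=\dim_\C\fm_+$. We may assume $f\geq0$. We compute in two ways
\[
\mathcal S=\int_{\mathcal B}\phi^*(f\,dZ)\wedge\frac{\omega^d}{d!}.
\]

\emph{Step 1: along the fibres of $\mathcal B\to K/L$.}
By $K$-invariance it suffices to work over the base point. Use the coordinates $(u,A)\mapsto(e^uP,e^uA)$, with $u\in\fk_-$ and $A\in\fb$. At $u=0$ the differential of $\phi$ is $(\dot u,\dot A)\mapsto\dot A+[\dot u,A]$. Define $\psi:\fk_-\to\fp_-$ by $\psi(u)=[u,A]_-$, and let $\psi^\star$ be its adjoint for the norms $\|\cdot\|$ and $|\cdot|$. A singular value decomposition of $\psi$ gives
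\[
\psi^*(dZ_-)\wedge\frac{\omega^d}{d!}=\det(\psi\psi^\star)\,\frac{\omega^{N+d}}{(N+d)!}.
\]
This form has top degree in $u$, so the $\fb$-component of $Z$ contributes just $dA$.

We have $\psi^\star v=|\ad h|^{-1}[v,A^\dagger]$. So $\det(\psi\psi^\star)$ is the Gram determinant, for $|\cdot|$, of the vectors $|\ad h|^{-1/2}[v_i,A^\dagger]$, where $(v_i)$ is an orthonormal basis of $\fp_-$. Applying $\dagger$ turns them into $(\ad h)^{-1/2}[A,v_i^\dagger]$. Hence
\begin{equation}\label{gram}
\det(\psi\psi^\star)=\frac{J(A,A^\dagger)}{\det_{\fp_+}(\ad h)}.
\end{equation}
Since $|u-u^\dagger|^2=2|u|^2$, the $\omega$-volume of $K/L$ is $2^{-N-d}\det_{\fk_+}(\ad h)\vol K/\vol L$. With (\ref{graded}) we get
\begin{equation}\label{S1}
\mathcal S=2^{-N-d}\det\nolimits_{\fm_+}(\ad h)\,\frac{\vol K}{\vol L}\int_\fb f(A)\,J(A,A^\dagger)\,dA.
\end{equation}

\emph{Step 2: one fibre of $\phi$.}
Let $X\in\fa$ be regular, and suppose $k^{-1}X\in\fb$. This element is fixed by $\dagger$, so it lies in $\fq$ and is $L$-conjugate to an element of $\fa$. By regularity, $k\in N_K(\fa)L$. The converse is clear, so
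\[
\phi^{-1}(X)\simeq N_K(\fa)/N_L(\fa).
\]
At each point of this fibre $J=D(wX)^2\neq0$ for some $w\in W$. By (\ref{gram}), $X$ is a regular value of $\phi$. The fibre is homogeneous, with tangent space $\fm_-$ at the base point. Its $\omega$-volume is therefore
\begin{equation}\label{S2}
\mathcal V=2^{-d}\det\nolimits_{\fm_+}(\ad h)\,\frac{|W|\vol M}{|W_0|\vol M_0}.
\end{equation}

\emph{Step 3: all fibres of $\phi$.}
The critical values of the proper algebraic map $\phi$ form an algebraic subset of $\fp_\C$, and this subset misses $X$. Its complement is thus connected and of full measure. Over the complement, $\phi$ is a locally trivial fibration by Ehresmann's theorem. As $\omega$ is closed, the integral of $\omega^d/d!$ equals $\mathcal V$ on each of these fibres. Hence $\mathcal S=\mathcal V\int f\,dZ$.

Dividing the constant in (\ref{S1}) by (\ref{S2}) gives $2^{-N}c/c_0$, which is $\pi^N\mu_0/\mu$ by (\ref{ratio}).
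\end{proof}

\section{Gaussian integrals}

Put $Q_t(A,B)=\frac t2\la A,A\ra+\frac t2\la B,B\ra+\la A,B\ra$.

\subsection{Real and complex models}

The next lemma is the equivalence of models found in \cite{EP}, in the general form of \cite{BP}.

\begin{lemma}\label{wick}
Let $V$ be a Euclidean space of dimension $r$, and $G$ a polynomial on $V_\C\times V_\C$. There is a rational function $\mathbb E_V[G]$ of $t$ such that
\begin{align*}
\int_{V\times V}G\,e^{-Q_t}\,dA\,dB&=(2\pi)^r(t^2-1)^{-r/2}\;\mathbb E_V[G]&&(t>1),\\
\int_{V_\C}(G\,e^{-Q_t})(Z,\bar Z)\,dZ&=\pi^r(1-t^2)^{-r/2}\;\mathbb E_V[G]&&(|t|<1).
\end{align*}
\end{lemma}
\begin{proof}
The prefactors are the total masses. In both normalized measures, $A_iA_j$ and $B_iB_j$ have mean $t\delta_{ij}/(t^2-1)$, and $A_iB_j$ has mean $-\delta_{ij}/(t^2-1)$. Apply Wick's theorem.
\end{proof}

\subsection{Relation between the models on $\fp$ and on $\fq$}

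\begin{theorem}\label{models}
For $t>1$ and every invariant polynomial $F$,
\[
\int_{\fp\times\fp}F\,e^{-Q_t}=(-1)^N(2\pi)^{2N}\frac{\mu_0}{\mu}\int_{\fq\times\fq}\widetilde F\,e^{-Q_t}.
\]
\end{theorem}
\begin{proof}
The form $\la\,,\ra$ pairs opposite eigenspaces of $\ad h$. So for $A\in\fq_\C$ and $T\in\fp_+$,
\[
Q_t(A+T,A^\dagger+T^\dagger)=Q_t(A,A^\dagger)+|T|^2.
\]
For $|t|<1$, apply Theorem \ref{schur} to $f(Z)=(Fe^{-Q_t})(Z,Z^\dagger)$. The second line of Lemma \ref{wick} gives
\[
\mathbb E_\fp[F]=(1-t^2)^N\frac{\mu_0}{\mu}\,\mathbb E_\fq[\widetilde F].
\]
Both sides are rational in $t$, so this also holds for $t>1$. Now use the first line of the lemma.
\end{proof}

\section{Angular integrals}

\subsection{Reduction to triangular integrals}

\begin{theorem}\label{main}
For every $h\in i\fm$, every invariant polynomial $F$ and all regular $X,Y\in\fa$,
\begin{equation}\label{maineq}
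\cI_F(X,Y)=\frac{(-1)^N\mu}{\mu_0\,|W|^2}\sum_{\sigma,\tau\in W}
\frac{\int_Ldl\;\widetilde F(\sigma X,l\tau Y)\,e^{-\la\sigma X,\,l\tau Y\ra}}{D(\sigma X)^2\,D(\tau Y)^2},
\end{equation}
where $\widetilde F$ is the triangular Gaussian integral (\ref{defFt}).
\end{theorem}

\begin{proof}
Let $f,g$ be $K$-invariant polynomials on $\fp$. They are invariant under $K_\C$, and $e^{-s\ad h}(A+T)\to A$ as $s\to+\infty$. Thus $f(A+T)=f(A)$, and likewise $g(B+T^\dagger)=g(B)$. Multiplying $F$ by $f(A)g(B)$ therefore multiplies $\widetilde F$ by the same factor.

Apply Theorem \ref{models} to this product with $t=2$, and use (\ref{weyl}) twice on each side. By (\ref{ratio}), the constants combine to
\[
(-1)^N(2\pi)^{2N}\frac{\mu_0}{\mu}\,\frac{c_0^2}{c^2}=(-1)^N\frac{\mu}{\mu_0}.
\]
We obtain
\begin{equation}\label{moments}
\int_{\fa\times\fa}f(X)g(Y)\,\Phi(X,Y)\,e^{-|X|^2-|Y|^2}\,dX\,dY=0,
\end{equation}
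where $\Phi$ is the average over $W\times W$ of
\[
|\delta(X)\delta(Y)|\,\cI_F(X,Y)-(-1)^N\frac{\mu}{\mu_0}\,|\delta_0(X)\delta_0(Y)|\int_Ldl\,\widetilde F(X,lY)\,e^{-\la X,lY\ra}.
\]
Here $f$ and $g$ run over all $W$-invariant polynomials. Since $\Phi$ is invariant, (\ref{moments}) then holds for all polynomials.

The function $\Phi$ is continuous and bounded by a polynomial times $e^{|X||Y|}$. So the Fourier transform of $\Phi\,e^{-|X|^2-|Y|^2}$ is entire, and all its derivatives vanish at 0. Hence $\Phi=0$. Finally divide by $|\delta(X)\delta(Y)|$, and use that $\cI_F$ and $|\delta|=|\delta_0|D^2$ are $W$-invariant.
\end{proof}

\subsection{The remaining angles}

\begin{corollary}\label{cor}
Let $\ft\subset\fm$ be maximal abelian, and let $h\in i\ft$ be generic. Then $m^0_\alpha=1$ if $m_\alpha$ is odd, and $m^0_\alpha=0$ if $m_\alpha$ is even.

(i) If all $m_\alpha$ are even, then
\begin{equation}\label{even}
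\cI_F(X,Y)=\frac{(-1)^N\mu}{|W|^2\,\delta(X)\delta(Y)}\sum_{\sigma,\tau\in W}e^{-\la\sigma X,\tau Y\ra}\,\widetilde F(\sigma X,\tau Y).
\end{equation}

(ii) If the positive roots of odd multiplicity are mutually orthogonal, the integral over $L$ in (\ref{maineq}) is a finite combination of products of modified Bessel functions of integer order, with one factor for each such root.
\end{corollary}

\begin{proof}
The algebra $\ft\oplus\fa$ is a Cartan subalgebra of $\fg$, and $\fl\oplus\fq$ is the centralizer of $\ft$. At most one root of $\ft\oplus\fa$ vanishes on $\ft$ and restricts to $\alpha$. So $m^0_\alpha\leq1$, and we know that $m_\alpha-m_\alpha^0$ is even.

In case (i), $\fq=\fa$, the connected group $L$ acts trivially on it, and $\mu_0=1$. In case (ii), the noncompact simple factors of $\fl\oplus\fq$ are copies of $\mathfrak{sl}(2,\R)$. So $L$ acts on $\fq$ by independent rotations of planes, through angles $\theta_j$. The integrand is a trigonometric polynomial times an exponential $\exp(z_0+\sum_jz_j\cos\theta_j)$.
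\end{proof}

The tables of multiplicities \cite[Ch.~X]{He1} give the following lists.

$\bullet$ Case (i) contains the complex Lie algebras, $\mathfrak{su}^*(2n)$ (quaternion self-dual matrices), $\mathfrak{so}(2n+1,1)$ and $\mathfrak e_{6(-26)}$.

$\bullet$ Case (ii) contains $\mathfrak{su}(p,q)$ and $\mathfrak{sp}(p,q)$ (complex and quaternion rectangular matrices), $\mathfrak{so}^*(2n)$ (complex antisymmetric matrices), $\mathfrak e_{6(-14)}$, $\mathfrak e_{7(-25)}$ and $\mathfrak f_{4(-20)}$.

The hypothesis of (i) cannot be weakened, even for $F=1$.

\begin{proposition}
If $\cI_1(X,Y)=\sum_{w\in W}R_w(X,Y)\,e^{-\la X,wY\ra}$ with rational functions $R_w$, then all $m_\alpha$ are even.
\end{proposition}
\begin{proof}
Take generic $X$ and $-Y$ in the positive chamber. On $K/M$, the function $\la X,kY\ra$ has a unique minimum, at $k=1$, with Hessian $-\alpha(X)\alpha(Y)$ on $\fk_\alpha$. Laplace's method gives $R_1(X,sY)\sim\mathrm{const}\,|\delta(X)\delta(sY)|^{-1/2}$ as $s\to+\infty$. The leading coefficient of the left side is rational, so $\delta$ is a constant times a square. Thus $m_\alpha+m_{2\alpha}$ is even for every indivisible root $\alpha$. When $2\alpha$ is a root, $m_\alpha$ is even and $m_{2\alpha}$ is odd \cite[Ch.~X]{He1}. So this does not occur, and every $m_\alpha$ is even.
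\end{proof}

\subsection{Examples}

We write $\Delta(X)=\prod_{i<j}(X_i-X_j)$ and $X_\sigma=\diag(X_{\sigma(1)},\dots,X_{\sigma(n)})$.

\subsubsection{Compact Lie algebras}

Let $\fp=i\fk$. Then $\fm$ is abelian, and for generic $h$ the space $\fp_+$ is a copy of the nilradical of a Borel subalgebra of $\fk_\C$. By Lemma \ref{constJ} and (\ref{Jdiag}), the weight is $\prod_{\alpha>0}\alpha(X)\alpha(Y)$ and leaves the $T$ integral. Formula (\ref{even}) is then the theorem of \cite{BP}, and for $U(n)$ that of \cite{EP}.

\subsubsection{Quaternion self-dual matrices}

Let $K=Sp(n)\subset U(2n)$ and $\la A,B\ra=\frac12\Tr AB$. The space $\fp_\C$ consists of the matrices $\left(\begin{smallmatrix}A&S\\S'&A^t\end{smallmatrix}\right)$ with $S,S'$ antisymmetric. We identify a real diagonal $n\times n$ matrix $X$ with $\diag(X,X)\in\fa$.

\begin{corollary}\label{sp}
For every invariant polynomial $F$,
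\begin{multline*}
\cI_F(X,Y)=\frac{\prod_{j=1}^n(2j)!}{2^n\,n!^2}\sum_{\sigma,\tau\in S_n}\frac{e^{-\sum_iX_{\sigma(i)}Y_{\tau(i)}}}{\Delta(X_\sigma)^3\Delta(Y_\tau)^3}\\
\times\left\la F\left(\begin{pmatrix}A&S\\0&A^t\end{pmatrix},\begin{pmatrix}B&0\\S^\dagger&B^t\end{pmatrix}\right)
\det_{\Lambda^2\C^n}\big[(B\otimes1-1\otimes B)(A\otimes1-1\otimes A)\big]\right\ra .
\end{multline*}
Here $A=X_\sigma+T$ and $B=Y_\tau+T^\dagger$, with $T$ strictly upper triangular and $S$ antisymmetric. The bracket is the mean over independent standard complex Gaussians $T_{ij},S_{ij}$, $i<j$.
\end{corollary}

\begin{proof}
Take $h=\diag(1_n,-1_n)$. Then $L=U(n)$, $\fq$ is the space of Hermitian matrices, $\fp_+$ is the block $S$, and $D=\Delta$. Mehta's integral gives $\mu=2^{-n}\prod_{j=1}^n(2j)!$.

In (\ref{defJ}), the first commutator sends an antisymmetric block $v$ to the symmetric block $u=Av-vA^t$. The second sends $u$ to $Bu-uB^t$. So $J$ is the stated determinant. Since $W_0=W$, all terms of (\ref{maineq}) are equal. We are left with one $U(n)$ integral of the invariant polynomial $\widetilde F$, to which we apply the previous example. The two signs and the two factors $\mu_0$ cancel.
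\end{proof}

Take $F=1$, $\sigma=\tau=1$, and put $s_{ij}=(X_i-X_j)(Y_i-Y_j)$. For $n=2$ the determinant is $2\Tr AB-\Tr A\Tr B=s_{12}+2|T_{12}|^2$, with mean $s_{12}+2$. For $n=3$ its mean is $\prod_{i<j}(s_{ij}+2)+4$. These are the polynomials of \cite{BH,BE}.

Xiao, Chen and Ryu \cite{XCR} showed, through the Calogero equations, that the same polynomials govern the eigenvalue density of Gaussian complex self-dual matrices. Theorem \ref{schur} gives the mean of any $Sp(n)$-invariant observable of that ensemble, including those which depend on eigenvectors.

\section{Computation of triangular integrals for rectangular matrices}

\subsection{Parametrization of invariant polynomials}

Split $\C^{2n+\nu}$ into a first block of $\nu$ basis vectors of sign $-$, followed by $n$ blocks of two basis vectors of signs $(+,-)$. Let $P_\pm$ be the projectors on the two signs. The group $K=U(n)\times U(n+\nu)$ preserves the signs. The space $\fp$ consists of the Hermitian matrices which exchange them, so it is the space of complex $n\times(n+\nu)$ matrices. We take $\la A,B\ra=\Tr AB$ and put
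\[
X=0_\nu\oplus\bigoplus_{j=1}^nX_j\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
Y^\theta=0_\nu\oplus\bigoplus_{j=1}^nY_j\begin{pmatrix}0&e^{i\theta_j}\\e^{-i\theta_j}&0\end{pmatrix},\qquad Y=Y^0 .
\]

As in \cite{EP}, we use the resolvents $G_a=(x_a-A)^{-1}$ and $H_a=(y_a-B)^{-1}$, $1\leq a\leq R$, expanded at large $x_a,y_a$.

\begin{definition}
Put $V_a=H_aG_a$. For $\pi\in S_R$ and $\epsilon\in\{\pm\}^R$, let
\[
F_{\pi,\epsilon}(A,B)=\prod_{\text{cycles }(a_1\dots a_\ell)\text{ of }\pi}\Big(\delta_{\ell,1}+\Tr V_{a_1}P_{\epsilon_{a_1}}\cdots V_{a_\ell}P_{\epsilon_{a_\ell}}\Big).
\]
\end{definition}

The coefficients of these series span the products of traces of words in $A,B,P_\pm$, that is, all invariant polynomials. Let $f$ be the vector of values at $A=B=0_\nu$, the first block alone:
\[
f_{\pi,\epsilon}=\prod_{\text{cycles }C}\Big(\delta_{|C|,1}+\nu\prod_{a\in C}\frac{\delta_{\epsilon_a,-}}{x_ay_a}\Big).
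\]

\subsection{The transfer matrix}

The resolvents of a single block are the $2\times2$ matrices, indexed by $\pm$,
\[
\hat G_a=\frac1{x_a^2-\xi^2}\begin{pmatrix}x_a&\xi\\\xi&x_a\end{pmatrix},\qquad
\hat H_a=\frac1{y_a^2-\eta^2}\begin{pmatrix}y_a&\eta e^{i\theta}\\\eta e^{-i\theta}&y_a\end{pmatrix}.
\]
Define a matrix $\cM(\xi,\eta,\theta)$ of size $2^RR!$ by
\begin{equation}\label{defM}
\cM_{(\pi,\epsilon),(\rho,\zeta)}=\prod_{a=1}^R\Big(\delta_{\pi(a),\rho(a)}\,\delta_{\epsilon_a,\zeta_a}
+(\hat G_a)_{-\zeta_a,\,\epsilon_a}\,(\hat H_{\pi(a)})_{\epsilon_a,\,-\zeta_{\rho^{-1}\pi(a)}}\Big).
\end{equation}
Let $\overline\cM(\xi,\eta)$ be obtained from it by replacing each $e^{im\theta}$ by $(-1)^mI_{\nu-m}(2\xi\eta)$, where $I_m$ is the modified Bessel function. We use the matricial determinant of \cite{EP},
\[
\Mdet(Z_{ij})=\frac1{n!}\sum_{\sigma,\tau\in S_n}(-1)^{\sigma\tau}Z_{\sigma(n)\tau(n)}\cdots Z_{\sigma(1)\tau(1)}.
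\]

\begin{theorem}\label{rect}
With $D(X)=\prod_{i<j}(X_i^2-X_j^2)\prod_jX_j^\nu$ and $C_{n,\nu}=\prod_{j=0}^{n-1}j!\,(j+\nu)!$,
\[
\cI_{F_{\pi,\epsilon}}(X,Y)=\frac{C_{n,\nu}}{D(X)D(Y)}\Big(\Mdet\big(\overline\cM(X_i,Y_j)\big)\,f\Big)_{\pi,\epsilon}.
\]
\end{theorem}

\begin{proof}
\emph{The weight.}
Let $h$ be scalar on each block, with strictly decreasing values. Then $\fp_+$ consists of the strictly block upper triangular matrices which exchange the signs. We have $\fm_+=0$ and $N=n(n-1)+n\nu$, and $D$ is as stated. The $L$-orbit of $Y$ is the set of all $Y^\theta$. Since $\delta_0=\prod_j2X_j$, the Laguerre integral \cite{Me} gives
\[
\frac\mu{\mu_0}=\int_{\R_+^n}\Delta(t)^2\prod_jt_j^\nu e^{-t_j}\,dt_j=n!\,C_{n,\nu}.
\]
By Lemma \ref{constJ}, $J$ is the determinant of $v\mapsto[Y^\theta,[X,v]]$, which preserves each block of $v$. Between the 2-dimensional blocks $i<j$, this map has determinant $(X_i^2-X_j^2)(Y_i^2-Y_j^2)$. Between the first block and block $j$, it is the scalar $X_jY_je^{-i\theta_j}$ on $\C^\nu$. Hence
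\begin{equation}\label{Jrect}
J(X+T,Y^\theta+T^\dagger)=D(X)D(Y)\,e^{-i\nu\sum_j\theta_j}.
\end{equation}

\emph{The Gaussian integral.}
We claim that the mean over $T$ is
\begin{equation}\label{prod}
\big\la F_{\pi,\epsilon}(X+T,Y^\theta+T^\dagger)\big\ra=\big(\cM(X_n,Y_n,\theta_n)\cdots\cM(X_1,Y_1,\theta_1)\,f\big)_{\pi,\epsilon}.
\end{equation}
For $n=0$ this is the definition of $f$. Following \cite{EP}, we integrate out the last two columns $u=(u_+,u_-)$ of $T$. A prime will denote removal of the last block. The column $u_s$ is a standard Gaussian vector in the range of $P'_{-s}$. Block inversion gives
\[
V_a=\begin{pmatrix}1&0\\0&\hat H_a\end{pmatrix}
\begin{pmatrix}V'_a&V'_au\\u^\dagger V'_a&u^\dagger V'_au+1\end{pmatrix}
\begin{pmatrix}1&0\\0&\hat G_a\end{pmatrix}.
\]
In $F_{\pi,\epsilon}$, the middle factors of $V_a$ and $V_{\pi(a)}$ are separated by $\diag(P'_{\epsilon_a},\hat G_aP_{\epsilon_a}\hat H_{\pi(a)})$. Expand according to the set $S$ of those $a$ for which the lower block is chosen. For $a\in S$, a column $u_s$ follows $V'_a$ and a row $u^\dagger_{s'}$ precedes $V'_{\pi(a)}$, with weight $(\hat G_a)_{s,\epsilon_a}(\hat H_{\pi(a)})_{\epsilon_a,s'}$.

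A Wick pairing is a bijection $\rho:S\to\pi(S)$, joining the column after $V'_a$ to the row before $V'_{\rho(a)}$. It inserts $P'_{\zeta_a}$ between them, where $\zeta_a=-s$, and it forces $s'=-\zeta_{\rho^{-1}\pi(a)}$. Set $\rho=\pi$ and $\zeta=\epsilon$ outside $S$. The traces obtained are those of $F'_{\rho,\zeta}$.

The constants $\delta_{\ell,1}$ also match. A fixed point of $\rho$ in $S$ comes from contracting $u^\dagger V'_au$ with itself, and is accompanied by the 1 in the same block. A fixed point outside $S$ is fixed by $\pi$, and is accompanied by the 1 in $F_{\pi,\epsilon}$.

For given $(\rho,\zeta)$, the set $S$ can be any set containing all $a$ with $(\rho(a),\zeta_a)\neq(\pi(a),\epsilon_a)$. The sum over $S$ is the product (\ref{defM}). This proves (\ref{prod}) by induction.

\emph{The angles.}
Insert (\ref{Jrect}) and (\ref{prod}) in Theorem \ref{main}. The sign changes in $W$ belong to $W_0$, so the average over $W\times W$ reduces to one over $S_n\times S_n$. We have $(-1)^N=(-1)^{n\nu}$, and each $\theta_j$ occurs in a single factor of (\ref{prod}). The proof ends with
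\[
(-1)^\nu\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{i(m-\nu)\theta-2\xi\eta\cos\theta}=(-1)^mI_{\nu-m}(2\xi\eta).
\]
\end{proof}

\subsection{Examples}

$\bullet$ For $R=0$ we have $\overline\cM=I_\nu(2\xi\eta)$, which is the formula of \cite{BK,GW,JSV}.

$\bullet$ For $R=1$ put $q=(x^2-\xi^2)(y^2-\eta^2)$. With Bessel functions taken at $2\xi\eta$, their recurrence relations give
\[
\overline\cM=I_\nu-\frac{\xi\eta\,I'_\nu}{q}+\frac{I_\nu}{q}\begin{pmatrix}-\nu/2&xy\\xy&\nu/2\end{pmatrix},\qquad
f=\begin{pmatrix}1\\1+\nu/(xy)\end{pmatrix}.
\]
The eigenvectors of $\overline\cM$ do not depend on $\xi,\eta$. Its eigenvalues are $\Lambda_\pm=I_\nu+(\pm\lambda I_\nu-\xi\eta I'_\nu)/q$, where $\lambda=\sqrt{x^2y^2+\nu^2/4}$. Summing over $\epsilon$ gives the rectangular analogue of Morozov's formula. For $F=2+\Tr\frac1{x-A}\frac1{y-B}$ it reads
\[
\cI_F(X,Y)=\frac{C_{n,\nu}}{D(X)D(Y)}\sum_\pm\Big(1\pm\frac\lambda{xy}\Big)\Big(1\pm\frac\nu{2\lambda}\Big)\det\big(\Lambda_\pm(X_i,Y_j)\big).
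\]

\section{Correlation functions of real symmetric matrices}

Here $\fm=0$, so Theorem \ref{main} gives no information. We adapt instead the scheme of \cite{DM} for $U(n)$, which consists of an integral formula for the Dunkl kernel, an antisymmetrization identity and Ward identities. We then solve the resulting system at all orders.

Let $X,Y$ be real diagonal matrices, $A=X$ and $B=OYO^t$. We write $\la\varphi\ra=\int_{O(n)}\varphi\,e^{-\Tr AB}\,dO$.

\subsection{The Dunkl kernel}

The Dunkl kernel of multiplicity $1/2$ is the unique analytic function $E(X,Y)$ with $E(0,Y)=1$ and
\begin{equation}\label{dunkl}
\frac{\partial E}{\partial X_i}+\frac12\sum_{j\neq i}\frac{E(X,Y)-E(X_{(ij)},Y)}{X_i-X_j}=Y_i\,E
\end{equation}
for all $i$ \cite{Du,Op}. The following identity was proposed in \cite{Mk}. The argument follows the unitary one in \cite{DM}.

\begin{theorem}\label{kernel}
For $w\in S_n$,
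\[
E(X,Y_w)=n!\,(-1)^w\int_{O(n)}dO\,\det O\,\prod_iO_{i,w(i)}\;e^{\Tr XOYO^t}.
\]
\end{theorem}

\begin{proof}
Permuting the columns of $O$ reduces the claim to $w=1$. It also shows that at $X=0$ the $n!$ right sides are equal. Their sum is $n!\int(\det O)^2dO$, so each is 1.

Let $w=1$. The derivative $\partial/\partial X_i$ inserts $B_{ii}$. From $BO=OY$ we get $(Y_i-B_{ii})O_{ii}=\sum_{j\neq i}B_{ij}O_{ji}$. The rotation $\dot O_{im}=O_{jm}$, $\dot O_{jm}=-O_{im}$ changes $\Tr XB$ at the rate $2(X_i-X_j)B_{ij}$. Integration by parts therefore replaces $B_{ij}O_{ji}O_{jj}$ by
\[
\frac{O_{ii}O_{jj}+O_{ij}O_{ji}}{2(X_i-X_j)}.
\]
Exchanging rows $i$ and $j$ in the second term changes the sign of $\det O$ and turns $X$ into $X_{(ij)}$. This gives (\ref{dunkl}).
\end{proof}

\subsection{Loop equations}

A \emph{graph} $\Gamma$ has vertices $a=1,\dots,R$ and unoriented edges $b=1,\dots,R$, with every vertex of degree 2. Loops are allowed. We write $\Gamma_b$ for the pair of ends of $b$. With $G_a,H_b$ as before, put
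\[
F_\Gamma=\prod_{\text{cycles }(a_1,b_1,\dots,a_\ell,b_\ell)}\Big(2\delta_{\ell,1}+\Tr G_{a_1}H_{b_1}\cdots G_{a_\ell}H_{b_\ell}\Big),\qquad\cI_\Gamma=\la F_\Gamma\ra.
\]
The direction of a cycle does not matter, since the resolvents are symmetric. The $F_\Gamma$ generate all invariant polynomials \cite{Pr}. For regular $X,Y$, the residue of $\cI_\Gamma$ at $x_a=X_{i_a}$, $y_b=Y_{j_b}$ is $\la\prod_b\prod_{a\in\Gamma_b}O_{i_aj_b}\ra$. Every moment that does not vanish by a sign symmetry has this form.

Let $\Gamma_b=\{a,a'\}$ with $a<a'$, and let $\Gamma_c=\{e,e'\}$ with $c\neq b$. Reattach these two edges in the two ways
\[
\Gamma^{c,1}:\ b\mapsto\{e,a'\},\ c\mapsto\{a,e'\};\qquad
\Gamma^{c,2}:\ b\mapsto\{e',a'\},\ c\mapsto\{a,e\}.
\]
Let $\partial_{bc}\varphi=(\varphi-\varphi|_{y_b\leftrightarrow y_c})/(y_c-y_b)$.

\begin{lemma}\label{ward}
$\displaystyle 2(x_a-x_{a'})\,\cI_\Gamma=\sum_{c\neq b}\partial_{bc}\big(\cI_{\Gamma^{c,1}}+\cI_{\Gamma^{c,2}}\big)$.
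\end{lemma}

\begin{proof}
Both sides are rational in $x,y$, so we may take these real and large. Let $\Omega_{kl}=\delta_{ki}\delta_{lj}-\delta_{kj}\delta_{li}$, and consider the vector field $\dot O=H_b\Omega H_bO$ on $O(n)$. Its component along the rotation of columns $k,l$ is
\[
\frac{(O^t\Omega O)_{kl}}{(y_b-Y_k)(y_b-Y_l)}.
\]
As $\Omega$ is antisymmetric, this component is invariant under that rotation. So the field has zero divergence.

Along the field, $\dot B=[\Omega,H_b]$, and $\Tr A\dot B=2[A,H_b]_{ij}$. The identity $H_bH_c=\partial_{bc}H_b$ gives
\[
(\dot H_c)_{kl}=\frac{(H_c\Omega H_b-H_b\Omega H_c)_{kl}}{y_c-y_b}
=\partial_{bc}\Big((H_b)_{kj}(H_c)_{il}+(H_b)_{lj}(H_c)_{ik}\Big).
\]
Integration by parts gives $2\la[A,H_b]_{ij}\,\varphi\ra=\la\dot\varphi\ra$. Take $\varphi=\prod_{c\neq b}(H_c)_{k_cl_c}$, and contract all indices with the $G$'s as prescribed by $\Gamma$, with $i$ at $a$ and $j$ at $a'$. On the right we get the right side of the lemma without the constants 2. On the left we use
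\[
G_a[A,H_b]G_{a'}=(x_a-x_{a'})\,G_aH_bG_{a'}-H_bG_{a'}+G_aH_b,
\]
and move the last two terms to the right.

Let $c$ be the other edge at $a$, and $c'$ the other edge at $a'$. In the first moved term, $H_cG_aH_b$ is replaced by $2H_cH_b=2\partial_{bc}H_b$. This is the contribution of the constant 2 of the new loop $c\mapsto\{a,a\}$. In the second, $H_bG_{a'}H_{c'}$ is replaced by $-2H_bH_{c'}=2\partial_{bc'}H_{c'}$. This is the contribution of the constant of the new loop $b\mapsto\{a',a'\}$. If $c=c'$, the product of the two constants is killed by $\partial_{bc}$. No other loop is created.

It remains to restore the constants of the loops already in $\Gamma$. Apply the identity just proved to $\Gamma$ with a set of $p$ loops erased, multiply by $2^p$, and sum over all such sets.
\end{proof}

\subsection{Solution}

For $\pi,\rho\in S_R$, let $\Gamma(\pi,\rho)$ be the graph whose edge $\pi(a)$ joins $a$ to $\rho(a)$. The graphs made only of loops are the $\Gamma(\pi,1)$.

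Define an operator $\cN$ on families $(\varphi_\Gamma)$ of rational functions of $x,y$. If $\Gamma$ has an edge which is not a loop, let $b$ be the first such edge, with ends $a<a'$, and put
\[
(\cN\varphi)_\Gamma=\sum_{c\neq b}\frac{\partial_{bc}(\varphi_{\Gamma^{c,1}}+\varphi_{\Gamma^{c,2}})}{2(x_a-x_{a'})}.
\]
For the other graphs put $(\cN\varphi)_{\Gamma(\pi,1)}=-\sum_{\rho\neq1}(-1)^\rho(\cN\varphi)_{\Gamma(\pi,\rho)}$. The operator $\cN$ does not depend on $n$, $X$ or $Y$.

Let $\Theta(X,Y)$ be the family whose only nonzero components are
\[
\Theta_{\Gamma(\pi,1)}(X,Y)=\sum_{S\subset\{1,\dots,R\}}2^{R-|S|}\sum_{\substack{i:S\to\{1,\dots,n\}\\\text{injective}}}\ \prod_{a\in S}\frac1{(x_a-X_{i(a)})(y_{\pi(a)}-Y_{i(a)})}.
\]

\begin{theorem}\label{orth}
For every $n$ and every graph $\Gamma$,
\[
\cI_\Gamma=\frac1{n!}\sum_{w\in S_n}E(-X,Y_w)\sum_{m=0}^{R(R-1)/2}\big(\cN^m\,\Theta(X,Y_w)\big)_\Gamma .
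\]
\end{theorem}

\begin{proof}
By the expansion of a determinant in traces, $\sum_\rho(-1)^\rho F_{\Gamma(\pi,\rho)}$ is the coefficient of $t_1\cdots t_R$ in
\[
e^{2\sum_at_a}\det\Big(1+\sum_at_aG_aH_{\pi(a)}\Big).
\]
Multiplying the matrix on the right by $O$ shows that this determinant equals
\[
\det O\sum_{w\in S_n}(-1)^w\prod_iO_{i,w(i)}\Big(1+\sum_a\frac{t_a}{(x_a-X_i)(y_{\pi(a)}-Y_{w(i)})}\Big).
\]
Put $\overline\Theta=\frac1{n!}\sum_wE(-X,Y_w)\,\Theta(X,Y_w)$. Theorem \ref{kernel} gives
\begin{equation}\label{anti}
\sum_\rho(-1)^\rho\,\cI_{\Gamma(\pi,\rho)}=\overline\Theta_{\Gamma(\pi,1)}.
\end{equation}
Together, Lemma \ref{ward} and (\ref{anti}) give $\cI=\overline\Theta+\cN\cI$.

It remains to show that $\cN^m=0$ for $m>R(R-1)/2$. Each entry of $\cN^m$ is a combination of products of $m$ operators $\partial_{bc}$, with coefficients depending only on $x$. These operators are linear over the field of rational functions symmetric in $y$, and they lower the degree of polynomials in $y$. Over that field, the monomials $\prod_by_b^{k_b}$ with $0\leq k_b\leq R-b$ span all rational functions. Their degrees are at most $R(R-1)/2$, which proves the claim.
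\end{proof}

Example: let $R=2$, $i\neq k$ and $j\neq l$. Let $p_{jl}$ be the sum of $E(-X,Y_w)/n!$ over all $w$ with $w(i)=j$ and $w(k)=l$. Taking residues gives
\[
\la O_{ij}O_{kj}O_{kl}O_{il}\ra=\frac{p_{jl}-p_{lj}}{2(X_i-X_k)(Y_j-Y_l)},\qquad
\la O_{ij}^2O_{kl}^2\ra=p_{jl}+\la O_{ij}O_{kj}O_{kl}O_{il}\ra .
\]

\section{Conclusions}

The triangular formula of \cite{EP} does not depend on $\fp$ being a Lie algebra. With the weight $J$, it reduces the angular integrals of any symmetric space to those of a split one, whose roots are the roots of odd multiplicity. No angle survives exactly when all multiplicities are even.

Two questions remain. First, we have not evaluated the remaining integral for general split spaces. Among the ten classical families, this leaves real rectangular and complex symmetric matrices. Second, for quaternion self-dual matrices, Corollary \ref{sp} is a finite Wick sum, but we have not factorized it as in (\ref{prod}), because its weight depends on $T$.

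\end{document}
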